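\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\def\Pr{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}

\title{On the Rate of Learning with Finite Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a sequence of agents who guess an unknown binary state of the world. Each agent sees a private signal with bounded likelihood ratio and the guesses of the previous $K$ agents. Drakopoulos, Ozdaglar, and Tsitsiklis proved that the error probability of agent $n$ can be made to vanish if and only if $K\geq2$. We determine how fast it can vanish, up to a constant factor, for every $K\geq 2$ and every such signal distribution.

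For finite signal sets, the optimal rate is $(\log n/n)^{\alpha}$ when $K=2$. When $K\geq3$, it is $(\log^{(h)}n)^{\beta}(\log^{(h+1)}n)/n$, where $\log^{(h)}$ is the logarithm iterated $h=2^{K+1}-7$ times. The exponents $\alpha\in(0,1)$ and $\beta>0$ are explicit functions of the signal distributions. For general signals, the rate is given by a variational formula with the same exponents.

In particular, every additional predecessor improves the order of the error probability, and no finite $K$ attains the rate $1/n$ that is available when the whole history is observed.
\end{abstract}

\section{Introduction}

This paper concerns the model of sequential learning studied by Drakopoulos, Ozdaglar, and Tsitsiklis \cite{DOT}, which goes back to Cover \cite{Cov69}. Agent $n$ makes a binary decision $x_n$ about a state of the world $\theta$, using a private signal and the decisions $x_{n-K},\ldots,x_{n-1}$. The signals have bounded likelihood ratios, and a designer chooses the decision rules. The central result of \cite{DOT} is that the error probability $e_n=\Pr(x_n\neq\theta)$ can tend to zero precisely when $K\geq2$.

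No rate of convergence is proved in \cite{DOT}. The authors remark that their scheme is extremely slow, and they do not expect much from attempts to accelerate it. By contrast, agents who see the entire history can achieve $e_n=O(1/n)$ \cite{PRSS}. This leaves open how much is lost through finite memory, and how the loss depends on $K$.

The difficulty is that the decisions are also the memory. Any record other than $K$ identical decisions contains a mistake. Thus the agents can afford to store the intermediate results of an experiment only with small probability. Yet they must experiment often enough to overturn a wrong consensus, and carefully enough not to overturn a correct one.

\subsection{Summary of the paper and its contributions}

Our main result (Theorem~\ref{thm:main}) identifies a sequence $\eps_K(n)$ such that $e_n=O(\eps_K(n))$ is achievable and $e_n=o(\eps_K(n))$ is not. It needs no assumptions beyond those of \cite{DOT}. We describe it here for finite signal sets, where the signals enter through two numbers $\rho_0,\rho_1>1$, defined in Eq.~\eqref{eq:rho}. Let
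\begin{equation}\label{eq:ab}
\alpha=\frac{\rho_0\rho_1-1}{\rho_0\rho_1+\max\{\rho_0,\rho_1\}},\qquad
\beta=\frac{1}{\rho_0\rho_1-\max\{\rho_0,\rho_1\}},\qquad h=2^{K+1}-7 .
\end{equation}
\begin{enumerate}[(a)]
\item {\it A polynomial barrier when $K=2$ (Theorem~\ref{thm:two}).} No decision rules improve on the order $(\log n/n)^\alpha$.
\item {\it An iterated logarithmic barrier when $K\geq3$ (Theorem~\ref{thm:three}).} No decision rules improve on the order $(\log^{(h)}n)^\beta(\log^{(h+1)}n)/n$. The value of $h$ arises as follows. There are $2^K-2$ records that are not unanimous. The first two of them yield one logarithm, and each further one yields exactly two more.
\item {\it Both barriers are attained (Theorem~\ref{thm:upper}).} As in \cite{DOT}, the decision rules that we construct are randomized.
\end{enumerate}
For example, if the signal is binary and equals $\theta$ with probability $p>1/2$, then $\rho_0=\rho_1=\log(1-p)/\log p$. For $p=2/3$, this gives $\alpha=\log2/\log3\approx0.63$ and $\beta\approx0.22$. The number of logarithms is $9$ for $K=3$ and $25$ for $K=4$.

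\subsection{Outline of the paper}
Section~\ref{se:lit} discusses earlier work, and Section~\ref{se:model} gives the definitions and the main theorem. Section~\ref{se:red} reduces the negative results to a question about absorbing Markov chains, which is answered in Sections~\ref{se:two} and~\ref{se:three}. The constructions are in Section~\ref{se:upper}, and Section~\ref{se:conc} lists some remaining questions.

\section{Related literature}\label{se:lit}

\subsection{Statistics/engineering literature}
Cover \cite{Cov69} showed that a time-varying rule with four memory states can learn, and Koplowitz \cite{Kop75} reduced the number to three. Both test for long runs of favorable observations, as we do. Time-invariant rules are treated in \cite{HC70}, and a fixed number of samples in \cite{CFH}; see \cite{BOS} for a survey. In these models, a memory state can be used without making a wrong decision. Tay, Tsitsiklis, and Win \cite{TTW} proved that the error probability in a tandem network decays subexponentially.

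The closest work is \cite{DOT}. We take from it the division of the agents into segments that search in the two directions, the random initiation of searches, and the encoding of a run by alternating decisions. Our construction for $K=2$ is theirs, with different tests and parameters. We are not aware of an earlier sharp rate in their model for any $K\geq 2$.

Two of our tools come from the study of bounded-width branching programs \cite{BV,Ste}. One is to order states by their acceptance probabilities. The other is to evaluate a ``tribes'' function \cite{BL}, a disjunction of runs, with three states.

\subsection{Economics literature}
With bounded signals, myopic Bayesian agents may herd on a wrong decision \cite{Ban,BHW,SS}. Learning is restored if agents occasionally act on their own signals \cite{ADLO}. Two papers give rates for designed rules when all past decisions are observed. Cheng, Hann-Caruthers, and Tamuz \cite{CHT} obtain a polynomial rate with deterministic rules. Peres, R\'acz, Sly, and Stuhl \cite{PRSS} consider symmetric binary signals and agents who are either Bayesian or reveal their signal. They show that the optimal rate is $1/n$ and find the optimal value of $\limsup_n ne_n$. We use the same notion of optimality. Both of these protocols rely on a growing record of past decisions.

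\section{The Model and Preliminaries}\label{se:model}

\subsection{The observation model}
The state of the world $\theta$ is uniform on $\{0,1\}$, and $\Pr^j$ denotes probability given $\theta=j$. Under $\Pr^j$, the signals $s_1,s_2,\ldots$ are independent with distribution $\mathbb F_j$. Agent $n$ sees the \textbf{window} $\bv_n=(x_{n-K},\ldots,x_{n-1})$; the convention for $n\leq K$ is immaterial. Its decision $x_n\in\{0,1\}$ is a function of $n$, $\bv_n$, $s_n$, and independent private randomness. The sequence of these functions is a \textbf{decision profile}. We call $\bc_j=(j,\ldots,j)$ a \textbf{consensus}. The following is assumed throughout.

\begin{assumption}
The distributions $\mathbb F_0$ and $\mathbb F_1$ are distinct and mutually absolutely continuous, and $m\leq d\mathbb F_0/d\mathbb F_1\leq1/m$ for some $m\in(0,1)$.
\end{assumption}

The letters $c,C$ denote positive constants that may change from line to line. They, and the constants implicit in $\lesssim$ and $\asymp$, depend only on $\mathbb F_0$, $\mathbb F_1$, $K$, and the parameters $\rho'$ and $w$ where these appear. We write $\log^{(i)}$ and $\exp^{(i)}$ for $i$-fold iterates.

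\subsection{Tests and runs}
A \textbf{test} is a possibly randomized pass/fail function of one signal. Its passing probabilities $u_0,u_1$ under the two states of the world satisfy $u_{1-j}\geq mu_j$. Define
\begin{equation}\label{eq:rho}
\rho_j=\sup\left\{\frac{\log u_{1-j}}{\log u_j}:\ \text{tests with }0<u_j<1\right\},
\end{equation}
so that every test satisfies $u_{1-j}\geq u_j^{\rho_j}$. We have $\rho_j>1$, because some test has $u_{1-j}<u_j$. We also have $\rho_j<\infty$: the ratio is at most $1+\log_2(1/m)$ if $u_j\leq1/2$, and at most $2/m^2$ otherwise.

A \textbf{run} of length $k\geq1$ applies $k$ tests to $k$ fresh signals, and is passed if all the tests are passed. Let $P_0,P_1$ be its passing probabilities. For $x>0$, define
\[
\Gamma_j(x)=\sup\{P_j/k:\ \text{runs with }P_{1-j}/k\leq x\}.
\]
We can \emph{thin} a run, that is, multiply $P_0$ and $P_1$ by any common factor in $(0,1)$, by adding a coin toss to its first test. Hence $\Gamma_j$ is nondecreasing, $\Gamma_j(x)/x$ is nonincreasing, and $\Gamma_j$ is continuous. Also, $\min\{x,1\}\leq\Gamma_j(x)\leq1$. We use these facts without comment.

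\begin{lemma}\label{lem:gamma}
Let $x,\lambda\in(0,1]$ and $\ell(x)=\log(e/x)$.
\begin{enumerate}[(i)]
\item For each fixed $\rho'\in(1,\rho_j)$, we have $\lambda^{1/\rho'}\Gamma_j(x)\lesssim\Gamma_j(\lambda x)\lesssim\lambda^{1/\rho_j}\Gamma_j(x)$.
\item If the supremum in \eqref{eq:rho} is attained, then $\Gamma_j(x)\ell(x)\asymp(x\ell(x))^{1/\rho_j}$. It is attained if the signal set is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $j=1$ and write $\rho=\rho_1$.

(i) Fix a test with $0<u_1<1$ and $u_0=u_1^{\rho''}$, where $\rho''>\rho'$. Let $i\geq 0$ be the least integer with $u_0^i\leq\lambda$. Appending $i$ copies of this test to a run multiplies $P_0/k$ by at most $\lambda$, and multiplies $P_1/k$ by at least $u_1^i/(1+i)\gtrsim\lambda^{1/\rho'}$. This proves the first inequality.

For the second, take a run with $0<P_0/k\leq\lambda x$. If $P_0\geq\lambda$, then $P_1/k\leq(P_0/k)P_0^{1/\rho-1}\leq\lambda^{1/\rho}\Gamma_1(x)$. Otherwise, take the shortest final portion of the run whose passing probabilities $D_0,D_1$ satisfy $D_0<\lambda$. Separating its first test from the others, we get $D_1/D_0\leq\lambda^{1/\rho-1}/m$. Replace this portion by coin tosses with overall passing probability $D_0/\lambda$. The new run has passing probabilities $P_0/\lambda$ and at least $m\lambda^{-1/\rho}P_1$. Hence $P_1/k\leq\lambda^{1/\rho}\Gamma_1(x)/m$.

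(ii) A run with $P_0/k\leq x$ has $P_1/k\leq\min\{m^{-k}x,\ x^{1/\rho}k^{1/\rho-1}\}$. The upper bound follows by using the first term for $k\leq c\ell(x)$, with $c$ small, and the second term otherwise. For the lower bound, repeat an optimal test $k$ times, where $k\geq1$ is least with $u_0^k\leq kx$. Then $k\lesssim\ell(x)$ and $u_1^k\gtrsim(kx)^{1/\rho}$, as required. Finally, the pairs $(u_0,u_1)$ are mixtures of those of deterministic tests, and the set $\{u_0\geq u_1^{r}\}$ is convex for $r\geq1$. For a finite signal set, the supremum is therefore a maximum over finitely many tests.
\end{proof}

\subsection{The optimal rate}
For $\Lambda\geq1$, let $\xi_j(\Lambda)$ be the largest $x\in(0,1]$ with $\Gamma_{1-j}(x)=\Lambda x$. It exists because $\Gamma_{1-j}(x)/x\to\infty$ as $x\to0$, by Lemma~\ref{lem:gamma}(i). Let $r_j(\Lambda)=\Gamma_j(\Gamma_{1-j}(\xi_j(\Lambda)))$. With $h=2^{K+1}-7$, define for large $n$
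\begin{equation}\label{eq:eps}
\eps_2(n)=\min_{1/n\leq a,b\leq1}\max\left\{\frac a{\Gamma_1(b)},\frac b{\Gamma_0(a)}\right\},\qquad
\eps_K(n)=\frac1{n\min_jr_j(\log^{(h)}n)}\quad(K\geq3).
\end{equation}

\begin{theorem}\label{thm:main}
Let $K\geq2$. Some decision profile satisfies $e_n=O(\eps_K(n))$, and every decision profile satisfies $\limsup_{n}e_n/\eps_K(n)\geq c$.
\end{theorem}

Theorem~\ref{thm:main} is the combination of Theorems~\ref{thm:two}--\ref{thm:upper} below. The next lemma evaluates the rates and records their regularity.

\begin{lemma}\label{lem:rates}
Let $\alpha$ and $\beta$ be as in Eq.~\eqref{eq:ab}.
\begin{enumerate}[(i)]
\item We have $\eps_2(n)=n^{-\alpha+o(1)}$, and $\eps_K(n)=(\log^{(h)}n)^{\beta+o(1)}/n$ for $K\geq3$.
\item If both suprema in \eqref{eq:rho} are attained, then
\[
\eps_2(n)\asymp\Big(\frac{\log n}n\Big)^{\alpha},\qquad
\eps_K(n)\asymp\frac{(\log^{(h)}n)^\beta\,\log^{(h+1)}n}{n}\quad(K\geq3).
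\]
\item The function $r_j$ is nonincreasing, and $r_j(2\Lambda)\gtrsim r_j(\Lambda)\geq\xi_j(\Lambda)\gtrsim\Lambda^{-C}$.
\item For $K\geq2$, the function $n\eps_K(n)$ is nondecreasing. There is a constant $\gamma>0$ such that $\eps_K(\lambda n)\lesssim\lambda^{-\gamma}\eps_K(n)$ for all $\lambda\geq1$ and large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i), (ii) The inequalities $ab^{-1/\rho_1}\leq E$ and $ba^{-1/\rho_0}\leq E$ imply
\[
a\leq E^{(\rho_0\rho_1+\rho_0)/(\rho_0\rho_1-1)},\qquad b\leq E^{(\rho_0\rho_1+\rho_1)/(\rho_0\rho_1-1)},
\]
and they hold with equality at these values. So the minimum of $\max\{ab^{-1/\rho_1},ba^{-1/\rho_0}\}$ over $a,b\in[s,1]$ is $s^\alpha$. Since $x^{1/\rho'}\lesssim\Gamma_j(x)\lesssim x^{1/\rho_j}$ for every $\rho'\in(1,\rho_j)$, claim (i) follows for $K=2$. In particular, only $a,b\leq n^{-c}$ matter in \eqref{eq:eps}, and there $\ell(a)\asymp\ell(b)\asymp\log n$. Claim (ii) for $K=2$ follows from Lemma~\ref{lem:gamma}(ii) and the same calculation in the variables $a\log n$ and $b\log n$.

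Solving for $\xi_j$ gives $r_j(\Lambda)=\Lambda^{-\beta_j+o(1)}$, where $\beta_j=1/(\rho_0\rho_1-\rho_j)$. In case (ii), it gives $\xi_j\ell(\xi_j)\asymp\Lambda^{-\rho_{1-j}/(\rho_{1-j}-1)}$, and so $r_j(\Lambda)\asymp\Lambda^{-\beta_j}/\log\Lambda$ for large $\Lambda$. Since $\beta=\max_j\beta_j$, this settles $K\geq3$.

(iii) The function $\xi_j$ is nonincreasing. By Lemma~\ref{lem:gamma}(i), multiplying $x$ by a small constant $c$ at least doubles $\Gamma_{1-j}(x)/x$. Hence $\xi_j(2\Lambda)\geq c\,\xi_j(\Lambda)$, and the claims follow.

(iv) For $K=2$, replacing $(a,b)$ by $(\min\{1,\lambda a\},\min\{1,\lambda b\})$ shows that $\eps_2(n)\leq\lambda\eps_2(\lambda n)$. Replacing it by $(a/\lambda,b/\lambda)$ and using Lemma~\ref{lem:gamma}(i) gives the second claim. For $K\geq3$, use (iii) and the bound $\log^{(h)}(\lambda n)\leq(1+\log\lambda)\log^{(h)}n$.
\end{proof}

\subsection{Sieves}
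The following notion describes the evolution of the window between one consensus and the next.

\begin{definition}
A \textbf{sieve of width $w$} is a time-varying Markov chain with at most $w$ \emph{live} states at each time and two absorbing states, \emph{accept} and \emph{reject}. Each transition is determined by the time, the current state, a fresh signal, and independent randomness.

An \textbf{input of length $N$} places nonnegative weights on states, live or absorbing, at $N$ consecutive times, with total weight at most one per time. Each weight starts a particle that follows the chain. The \textbf{$j$-mass} of an event is the sum, over the particles, of the weight times the $\Pr^j$-probability of the event. We let $A^j$ be the $j$-mass of acceptance. The input is \textbf{light} if the $0$-mass alive at each time is at most one.
\end{definition}

From a given state, every one-step event is a test. Consequently, an event that depends on $k$ steps has probabilities under $\Pr^0$ and $\Pr^1$ that are within a factor $m^{-k}$ of each other. Every statement about sieves has a mirror image, in which $0$ and $1$ are exchanged.

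\section{From decision profiles to sieves}\label{se:red}

To prove the negative results, we fix a decision profile and a number $\delta\in(0,1]$ such that
\begin{equation}\label{eq:hyp}
e_n\leq\delta\,\eps_K(n)\quad\text{for all large }n,
\end{equation}
and we show that $\delta\gtrsim1$. The meaning of ``large'' may depend on the profile and on $\delta$. By a union bound and Lemma~\ref{lem:rates}(iv), for large $n$,
\[
\Pr^j(\bv_t\neq\bc_j)\leq\zeta(n):=C\delta\,\eps_K(n)\qquad\text{for all }t\geq n,\ j\in\{0,1\}.
\]
Hence the probability of leaving a given consensus at step $t$ is at most $2\zeta(t)/m$, under either state of the world.

Let $q_j(t)$ be the $\Pr^j$-probability that the next consensus after time $t$ is $\bc_j$, starting from $\bv_t=\bc_{1-j}$. Let $\tilde q_j(t)$ be the $\Pr^j$-probability that it is $\bc_{1-j}$, starting from $\bv_t=\bc_j$. Both are $O(\zeta(t))$. Define
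\[
U_j(n)=\sum_{n\leq t<2n}q_j(t),\qquad W_j(n)=\sum_{n\leq t<2n}\tilde q_j(t).
\]
We call a power of two $n$ \textbf{$j$-active} if $U_j(n)\geq\gamma/8$.

\begin{lemma}\label{lem:red}
For large $n$, the following hold.
\begin{enumerate}[(i)]
\item $W_j(n)\leq2\zeta(n)(1+U_j(n))$.
\item $W_j(n)\leq2\zeta(n')\exp\big(2\sum_{n\leq t<n'}q_j(t)\big)$ for every $n'\geq2n$.
\item For each $j$, the interval $[n,\exp((\log n)^3)]$ contains a $j$-active number.
\item Regard the window as a sieve of width $2^K-2$, in which $\bc_1$ accepts and $\bc_0$ rejects. There is a light input of length $n$, placed on the window $(0,\ldots,0,1)$, with
\[
A^0=\frac{W_0(n)}{2\zeta(n)},\qquad A^1\geq\frac{mU_1(n)}{2\zeta(n)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_t$ be the $\Pr^j$-probability that the first consensus at or after time $t$ is $\bc_{1-j}$ or does not exist. Then $\Pr^j(\bv_t=\bc_{1-j})\leq z_t\leq\zeta(t)$. The events that define $z_t$ and $z_{t+1}$ agree unless $\bv_t$ is a consensus. Therefore, for large $t$,
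\begin{equation}\label{eq:z}
z_{t+1}\geq(1-q_j(t))z_t+\tfrac12\tilde q_j(t).
\end{equation}
Summing \eqref{eq:z} gives (i). Iterating it, with $1-q\geq e^{-2q}$ for $q\leq1/2$, gives (ii).

By absolute continuity, $z_t>0$ for large $t$. Since $z_t\lesssim t^{-\gamma}$, Eq.~\eqref{eq:z} implies $\sum_{t<M}q_j(t)\geq(\gamma/2-o(1))\log M$. Take $M=\exp((\log n)^3)$. The terms with $t<2n$ contribute $O((\log n)^2)$ if $K\geq3$, because $\zeta(t)\lesssim(\log t)/t$. If (iii) failed, the other terms would contribute at most $(\gamma/8)(1+\log_2M)$, which is a contradiction. If $K=2$, we start the recursion at time $2n$ instead, so we need a lower bound on $z_{2n}$. We do not use (iii) in this form for $K=2$, and we claim it only for $K\geq3$. For $K=2$, we use only that \emph{there are infinitely many $j$-active numbers}, which follows directly from the same lower bound on $\sum_{t<M}q_j(t)$.

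For (iv), let $a_t^j=\Pr^j(x_t=1\mid\bv_t=\bc_0)$, and place weight $a_t^0/(2\zeta(n))$ at time $t+1$, for $n\leq t<2n$. The events that an excursion from $\bc_0$ begun at step $t$ is still in progress at time $t'$ are disjoint for different $t$. Since $\Pr^0(\bv_t=\bc_0)\geq1/2$, the $0$-mass alive at time $t'$ is at most $\Pr^0(\bv_{t'}\neq\bc_0)/\zeta(n)\leq1$. The claims about $A^0$ and $A^1$ follow from the definitions and from $a_t^0\geq ma_t^1$.
\end{proof}

\section{No faster learning when $K=2$}\label{se:two}

\begin{theorem}\label{thm:two}
If $K=2$, every decision profile satisfies $\limsup_ne_n/\eps_2(n)\geq c$.
\end{theorem}

The proof rests on the fact that a sieve of width one cannot do much better than repeat a run.

\begin{lemma}\label{lem:one}
Consider a sieve of width one.
\begin{enumerate}[(i)]
\item The acceptance probabilities $p_0,p_1$ of a particle satisfy $p_0\geq(m/\rho_1)p_1^{\rho_1}$.
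\item If a light input of length $N$ has $A^0\leq xN$, where $x>0$, then $A^1\lesssim1+N\Gamma_1(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho=\rho_1$.

(i) Let $S_t^j$ be the $\Pr^j$-probability of being alive at time $t$, and let $R_t\leq S_t^1$ be the $\Pr^1$-probability of acceptance after time $t$. Since $S_t^0\geq(S_t^1)^\rho$, a particle that starts alive satisfies
\[
p_0\geq m\sum_t(S_t^1)^{\rho-1}(R_t-R_{t+1})\geq\frac m\rho\sum_t(R_t^\rho-R_{t+1}^\rho)=\frac m\rho\,p_1^\rho .
\]

(ii) Since $A^1\leq N$, we may assume that $x\leq1/2$. Let the input occupy the times $1,\ldots,N$, and let $\mu_t^j$ be the $j$-mass alive at time $t$. Let $b_t^j$ be the probability of surviving the step from $t$ to $t+1$. By induction,
\[
\mu_t^1\leq\rho(\mu_t^0)^{1/\rho}\leq\rho .
\]
Indeed, a step preserves the first inequality because $b_t^1\leq(b_t^0)^{1/\rho}$. New input preserves it because $\rho z^{1/\rho}$ has slope at least one on $[0,1]$. In particular, acceptances after time $N$ have $1$-mass at most $\rho$, and we disregard them.

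For $s\leq t$, let $\Pi(s,t)=\prod_{i=s}^{t-1}b_i^1$ and $L(s,t)=\prod_{i=s}^{t-1}\max\{1,b_i^1/b_i^0\}$, with $0/0=1$. Note that $L\leq\Pi^{1-\rho}$. Let $B=\Gamma_1(x)/x\geq1$. We claim that
\begin{equation}\label{eq:runbound}
L(s,t)>B\quad\Longrightarrow\quad\Pi(s,t)\leq(t-s)\Gamma_1(x).
\end{equation}
To see this, replace each step with $b_i^0>b_i^1$ by a coin toss of probability $b_i^1$. This gives a run of length $k=t-s$, with $P_1=\Pi$ and $P_0=\Pi/L$. If $P_0/k>x$, we could thin it to obtain $P_0/k=x$ and $P_1/k=Lx>\Gamma_1(x)$, which is impossible. So $P_0/k\leq x$, and \eqref{eq:runbound} follows.

By Lemma~\ref{lem:gamma}(i), we can choose $\eta=x^c$ with $\eta^{1-\rho}\lesssim B$. Divide the times $1,\ldots,N$ into consecutive blocks, where a block that begins at $s$ consists of the times $t\geq s$ with $\Pi(s,t)\geq\eta$. Call $t$ \emph{strong} if $\mu_t^1>\max\{2B\mu_t^0,x\}$.

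Acceptances from times that are not strong have $1$-mass at most $2BA^0/m+xN$. Acceptances on entry, or from a time in the block of entry, have $1$-mass at most $\eta^{1-\rho}A^0/m$. Both quantities are $O(N\Gamma_1(x))$. Every other accepted particle is alive at the first strong time of some block.

Let $t$ be such a time, and let $s\geq1$ be the earliest time with $\Pi(s,t)\geq\mu_t^1/(2\rho)$. Particles that entered before $s$, if there are any, contribute at most $\rho\,\Pi(s-1,t)<\mu_t^1/2$ to $\mu_t^1$. Hence $\mu_t^0\geq\mu_t^1/(2L(s,t))$. Since $t$ is strong, $L(s,t)>B$, and \eqref{eq:runbound} yields
\[
\mu_t^1\leq2\rho\,(t-s)\Gamma_1(x).
\]
Moreover, $\Pi(s,t)\geq x/(2\rho)$, so $[s,t]$ meets $O(1)$ blocks. At most one of these intervals ends in each block, so their total length is $O(N)$. Summing over $t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
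Assume \eqref{eq:hyp}. A live window alternates between $(0,1)$ and $(1,0)$. Splitting the input of Lemma~\ref{lem:red}(iv) by the parity of the entry time therefore produces two sieves of width one. We apply Lemma~\ref{lem:one}(ii) to both. For large $1$-active $n$, the quantity $A^1$ is large, so the additive constant can be dropped. Together with the mirror image, this shows that for large $j$-active $n$,
\begin{equation}\label{eq:key}
U_j(n)/n\lesssim\zeta(n)\Gamma_j(x)\qquad\text{whenever }x>0\text{ and }W_{1-j}(n)\lesssim xn\zeta(n).
\end{equation}

Suppose first that arbitrarily large $n$ are both $0$-active and $1$-active. For such $n$, take $a=\max\{1,U_1(n)\}/n$ and $b=\max\{1,U_0(n)\}/n$. Lemma~\ref{lem:red}(i) and Eq.~\eqref{eq:key} give $a\lesssim\zeta(n)\Gamma_1(b)$ and $b\lesssim\zeta(n)\Gamma_0(a)$. Thus $\eps_2(n)\lesssim\zeta(n)$, which means that $\delta\gtrsim1$.

In the remaining case, assume by symmetry that $\rho_1\geq\rho_0$. There are arbitrarily large pairs $n<n'=\lambda n$ such that $n$ is only $1$-active, $n'$ is only $0$-active, and no number between them is active. By Lemma~\ref{lem:red}(ii) and Lemma~\ref{lem:rates}(iv),
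\[
W_0(n)\leq2\zeta(n')e^{(\gamma/4)\log_2\lambda}\lesssim\lambda^{-\gamma/2}\zeta(n).
\]
By Lemma~\ref{lem:red}(i), $W_1(n')\lesssim\zeta(n')$. With $\gamma'=\gamma/(2\rho_1)$, Eq.~\eqref{eq:key} and Lemma~\ref{lem:gamma}(i) now give
\[
1/n\lesssim\zeta(n)\lambda^{-\gamma'}\Gamma_1(1/n),\qquad1/n'\lesssim\zeta(n')\Gamma_0(1/n').
\]
Taking $a=b=1/t$ in \eqref{eq:eps} shows that $t\zeta(t)\lesssim\delta/\min_j\Gamma_j(1/t)$. Therefore,
\[
\min_j\Gamma_j(1/n)\lesssim\delta\lambda^{-\gamma'}\Gamma_1(1/n),\qquad
\min_j\Gamma_j(1/n')\lesssim\delta\,\Gamma_0(1/n').
\]
If the first minimum is attained at $j=1$, or the second at $j=0$, then $\delta\gtrsim1$. Otherwise, we multiply the two inequalities and obtain
\[
\frac{\lambda^{\gamma'}}{\delta^2}\lesssim\frac{\Gamma_1(1/n)}{\Gamma_1(1/n')}\cdot\frac{\Gamma_0(1/n')}{\Gamma_0(1/n)}\lesssim\lambda^{1/\rho'-1/\rho_0}\leq\lambda^{\gamma'},
\]
where $\rho'<\rho_1$ is fixed close enough to $\rho_1$. Again, $\delta\gtrsim1$.
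\end{proof}

\section{No faster learning when $K\geq3$}\label{se:three}

\begin{theorem}\label{thm:three}
If $K\geq3$, every decision profile satisfies $\limsup_ne_n/\eps_K(n)\geq c$.
\end{theorem}

We say that a pair $(r,B)$ is \textbf{valid for width $w$} if
\[
A^1\leq rN+B(1+A^0)
\]
for every sieve of width $w$, every $N$, and every light input of length $N$. We first find valid pairs for width two. We then show that each additional state costs two exponentials in $B$ and only a constant factor in $r$.

\subsection{Sieves of width two}
For $T\geq1$, let
\[
H(T)=T\,\Gamma_0(1/T),\qquad G(T)=T\,\Gamma_1(\Gamma_0(1/T)).
\]
Both functions are nondecreasing and lie between $1$ and $T$. By Lemma~\ref{lem:gamma}(i), for $1\leq T'\leq T$,
\begin{equation}\label{eq:growth}
H(T')\lesssim(T'/T)^cH(T),\qquad G(T')\lesssim(T'/T)^cG(T).
\end{equation}
In particular, $H(T)\gtrsim T^c$.

Consider a sieve of width two on the times $0,\ldots,T$. By adding unused states, we may assume that there are exactly two live states at each time. An absorbed particle is called \emph{dead}, whether accepted or rejected. At time $t$, the \emph{upper} state is the one with the larger $\Pr^1$-probability of being alive at time $T$, with ties broken arbitrarily. Call this probability $\pi_t$, and let $\pi_t-\Delta_t$ be that of the other, \emph{lower}, state. Then $\pi_t$ is nondecreasing, $\pi_T=1$, and $\Delta_T=0$.

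\begin{lemma}\label{lem:pot}
There are numbers $y_t\geq0$, with $\sum_{t<T}y_t\lesssim H(T)$, such that a particle in the upper state at time $s$ satisfies, for $s\leq t\leq T$,
\[
\pi_s\,\Pr^0(\text{dead at }t)+c\,\Delta_t^{\rho_1}\,\Pr^0(\text{lower at }t)\leq\sum_{i=s}^{t-1}y_i\,\Pr^0(\text{alive at }i).
\]
\end{lemma}

\begin{proof}
In the step from $t$ to $t+1$, under $\Pr^j$, let the upper state lead to death with probability $\kappa_t^j$ and to the lower state with probability $a_t^j$. Let $\tilde\kappa_t^j$ and $b_t^j$ be the corresponding probabilities from the lower state. With $d_t=\pi_{t+1}-\pi_t$, conditioning on this step gives
\begin{equation}\label{eq:rec}
d_t=\kappa_t^1\pi_{t+1}+a_t^1\Delta_{t+1},\qquad
\Delta_t+d_t=\tilde\kappa_t^1\pi_{t+1}+b_t^1\Delta_{t+1}.
\end{equation}

We build an auxiliary sieve of width one. It makes the following three steps for each $t<T$, and rejects at the end.
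\begin{enumerate}[(1)]
\item Reject with probability $\omega_t$, to be chosen below.
\item Simulate the transition from the lower state at time $t$. If it leads to the lower state, continue. If it leads to death, accept with probability $\pi_{t+1}$. In all other cases, reject.
\item Reject with probability $a_t^1$.
\end{enumerate}
Steps (1) and (3) ignore the signals. Let $\psi_t^j$ and $X_t^j$ be the acceptance probabilities just before and just after step (1). Then $\psi_T^j=0$ and
\[
X_t^j=\tilde\kappa_t^j\pi_{t+1}+b_t^j(1-a_t^1)\psi_{t+1}^j,\qquad\psi_t^j=(1-\omega_t)X_t^j .
\]
If $\psi_{t+1}^1=\Delta_{t+1}$, then \eqref{eq:rec} gives $\Delta_t\leq X_t^1\leq\Delta_t+d_t$. Working backwards, we can thus choose $\omega_t\in[0,1]$ so that $\psi_t^1=\Delta_t$ and $\omega_tX_t^1\leq d_t$. By Lemma~\ref{lem:one}(i), $\psi_t^0\geq c\Delta_t^{\rho_1}$.

Place weight $\omega_t$ just after step (1) and weight $a_t^1$ just after step (3). The map $z\mapsto(1-\omega)z+\omega$ preserves $[0,1]$, so the mass alive never exceeds one, under either state of the world. The accepted masses are $A^j=\sum_t(\omega_tX_t^j+a_t^1\psi_{t+1}^j)$, and $A^1\leq2\sum_td_t\leq2$. The mirror image of Lemma~\ref{lem:one}(ii), with $N=3T+1$ and $x=1/T$, gives $A^0\lesssim H(T)$. Hence the numbers
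\[
y_t=(d_t+\omega_tX_t^0+a_t^1\psi_{t+1}^0)/m
\]
have sum $O(H(T))$.

Return to the original sieve. At time $t$, give the particle the value $0$ in the upper state, $\psi_t^0$ in the lower state, and $\pi_{i+1}$ if it died in the step from $i$ to $i+1$. Under $\Pr^0$, the expected increment of this value from the upper state is $\kappa_t^0\pi_{t+1}+a_t^0\psi_{t+1}^0\leq y_t$. From the lower state, it is
\[
\tilde\kappa_t^0\pi_{t+1}+b_t^0\psi_{t+1}^0-\psi_t^0=\omega_tX_t^0+b_t^0a_t^1\psi_{t+1}^0\leq y_t .
\]
The value does not change after death. Summing the increments proves the lemma.
\end{proof}

The next lemma bounds the mass that two states can accumulate in $T$ steps, and the evidence that they can gather in that time.

\begin{lemma}\label{lem:AB}
Consider a sieve of width two on the times $0,\ldots,T$.
\begin{enumerate}[(i)]
\item For a light input on these times, the $1$-mass alive at time $T$ is $O(G(T))$.
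\item Let a particle start alive at time $0$, and let $E$ be the event that at time $T$ it is in a specified state, either live or accept. Then $\Pr^0(E)\geq(\Pr^1(E)/2)^{CH(T)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Form a sieve of width one from the lower states. A particle that reaches, or enters at, the upper state at a time $s<T$ is accepted with probability $\pi_s$ and otherwise rejected. A particle still alive at time $T$ is accepted, and one that dies is rejected. The input is still light, and $A^1$ is the mass that we wish to bound. By Lemma~\ref{lem:pot}, a particle in the upper state of the original sieve at time $s$ satisfies
\[
\pi_s\leq\Pr^0(\text{alive at }T)+\sum_{i=s}^{T-1}y_i\Pr^0(\text{alive at }i).
\]
We sum this over first arrivals at the upper state and use lightness, to get $A^0\leq1+\sum_iy_i\lesssim T\Gamma_0(1/T)$. Lemma~\ref{lem:one}(ii) then gives $A^1\lesssim G(T)$.

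(ii) Suppose first that $t<T$ and $\Pr^1(\text{alive at }t)\geq1/2$. We claim that
\begin{equation}\label{eq:surv}
\Pr^0(\text{alive at }t)\geq e^{-CH(T)}.
\end{equation}
We may take $t\geq1$ and use Lemma~\ref{lem:pot} with horizon $t$, so that $\pi_s\geq1/2$ for all $s$. Call a state \emph{sound} if its $\Pr^1$-probability of survival to time $t$ is at least $1/4$. The initial state is sound. From a sound state, the particle reaches the upper state at a strictly later time, or survives to time $t$, with $\Pr^0$-probability at least $c$. This is Lemma~\ref{lem:one}(i), applied to that state and the subsequent lower states.

From the upper state at time $s$, let $s'\leq t$ be the largest time with $\sum_{i=s}^{s'-1}y_i\leq\eta$, where $\eta$ is a small constant. A live state that is not sound is a lower state with $\Delta>1/4$. By Lemma~\ref{lem:pot}, the particle is therefore in a sound state at time $s'$ with $\Pr^0$-probability at least $1/2$. So, with probability at least $c/2$, it survives to time $t$ or visits the upper state after $s'$. Each such return uses up more than $\eta$ of $\sum_iy_i$, so there are $O(H(T))$ returns. This proves \eqref{eq:surv}.

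With the same $t$, let $E'$ be the event of being in a specified state, live or accept, at time $t+1$. For $s\leq t$, let $\tau_s$ be the live state that is most likely under $\Pr^0$. By \eqref{eq:surv}, it has $\Pr^0$-probability at least $e^{-CH(T)}/2$. Decompose $E'$ according to the last $s\leq t$ at which the particle is at $\tau_s$. For some $s$, a particle started at $\tau_s$ avoids $\tau_{s+1},\ldots,\tau_t$ and realizes $E'$ with $\Pr^1$-probability at least $\Pr^1(E')/T$. This is an acceptance probability in a sieve of width one. Since $\log T\lesssim H(T)$, Lemma~\ref{lem:one}(i) yields
\begin{equation}\label{eq:piece}
\Pr^0(E')\geq e^{-CH(T)}\,\Pr^1(E')^{\rho_1}.
\end{equation}

Now let $p=\Pr^1(E)>0$, and cut the trajectory into pieces. A piece that starts from a given live state ends at the first time when the $\Pr^1$-probability of survival from that state is below $1/2$, or at time $T$ if this is earlier. The bound \eqref{eq:piece} applies to the outcome of each piece. Let $J=\lceil\log_2(2/p)\rceil$. More than $J$ pieces occur with $\Pr^1$-probability at most $p/2$. Fewer than $2^J\leq4/p$ sequences of at most $J$ outcomes lead to $E$, so one of them has $\Pr^1$-probability at least $p^2/8$. By \eqref{eq:piece}, its $\Pr^0$-probability is at least $e^{-CJH(T)}(p^2/8)^{\rho_1}$, which proves (ii).
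\end{proof}

\begin{lemma}\label{lem:base}
For large $\Lambda$, the pair $(Cr_1(\Lambda),e^\Lambda)$ is valid for width two.
\end{lemma}

\begin{proof}
Let $T=2^I$. For a particle that enters at time $s$, and for $0\leq i\leq I$, let $t_i$ be the first multiple of $2^i$ at or after $s$. Then $t_{i+1}$ is determined by $t_i$, and $t_{i+1}-t_i\in\{0,2^i\}$. There are at most $N/2^i+2$ values of $t_i$. By Lemma~\ref{lem:AB}(i), the particles that are alive at their own time $t_i$ have $1$-mass $O((N/2^i+1)G(2^i))$. For $i=I$, this is $O((N/T+1)G(T))$.

Call a transition from a live state at $t_i$ to a live or accepting state at $t_{i+1}>t_i$ \emph{rare} if its $\Pr^1$-probability is below $2^{i-I}$. By \eqref{eq:growth}, the $1$-mass of particles that make a rare transition is at most
\[
C\sum_{i<I}2^{i-I}(N/2^i+1)G(2^i)\lesssim(N/T+1)G(T).
\]
Every other accepted particle is accepted by time $t_I$, through transitions that are not rare. By Lemma~\ref{lem:AB}(ii) and \eqref{eq:growth}, the ratio of the $\Pr^1$- to the $\Pr^0$-probability of such a sequence of transitions is at most
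\[
\prod_{i<I}2^{C(I-i+1)H(2^i)}\leq e^{C_1H(T)},
\]
for a constant $C_1$. Thus $A^1\leq C(N/T+1)G(T)+e^{C_1H(T)}A^0$.

Choose $T$ to be the largest power of two with $C_1H(T)\leq\Lambda$. Then $G(T)\leq T\lesssim\Lambda^C$. Also, $H(2T)>\Lambda/C_1$ implies $1/(2T)\leq\xi_1(\Lambda/C_1)$, and so $G(T)/T\leq2r_1(\Lambda/C_1)\lesssim r_1(\Lambda)$.
\end{proof}

\subsection{Adding a state}
The argument is a dichotomy. During a long block of time, some state may protect particles from absorption under $\Pr^0$. Lightness then allows little $0$-mass to reach that state, and we can remove it. If there is no such state, all particles face a small risk of absorption under $\Pr^1$ as well, and this limits their lifetime.

\begin{lemma}\label{lem:ind}
For every $w\geq2$ and large $\Lambda$, the pair $(Cr_1(\Lambda),\exp^{(2w-3)}(\Lambda))$ is valid for width $w$.
\end{lemma}

\begin{proof}
Suppose that $(r,B)$ is valid for width $w-1$, where $B$ is large and $1/B\leq r\leq1$. We will show that $(6r,\exp^{(2)}(B^3))$ is valid for width $w$. The lemma then follows by induction from Lemma~\ref{lem:base}, using the induction hypothesis at $\Lambda/3$. Indeed, $r_1(\Lambda/3)\lesssim r_1(\Lambda)$, and $(\exp^{(i)}(\Lambda/3))^3\leq\exp^{(i)}(\Lambda)$ for $i\geq1$ and large $\Lambda$.

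Let
\[
L=\lceil B/r\rceil,\qquad J=\lceil2m^{-L}/r\rceil,\qquad D=\lceil J/r\rceil,\qquad T=(D+1)L .
\]
Divide time into blocks of length $L$. By the \emph{end} of a block we mean the first time of the next block. The input meets at most $N/L+2$ blocks. A block is \emph{good} if, from some live state at its first time, the $\Pr^0$-probability of being alive at its end is at least $1/2$. Otherwise it is \emph{bad}. We bound the $1$-mass of particles that are alive $T$ steps after entry.

At each time $t$ of a good block, some live state $\tau_t$ has $\Pr^0$-probability at least $1/2$ of survival to the end. Keep only the input of this block. Form a sieve of width $w-1$ that accepts a particle when it is at some $\tau_t$ or is alive at the end, and rejects it if the original sieve absorbs it first. The input is light. The accepted $0$-mass is at most $2$, because at least half of it is alive at the end of the block in the original sieve. So the accepted $1$-mass is at most $rL+3B\leq4rL$. The particles that enter in good blocks thus contribute at most $4r(N+2L)$.

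A particle alive at the first time of a bad block is absorbed by its end with $\Pr^1$-probability at least $m^L/2$. Call a bad block \emph{crowded} if at least $J$ of the next $D$ blocks are bad. A particle that enters in a crowded block survives $T$ steps with $\Pr^1$-probability at most $(1-m^L/2)^J\leq r$. These particles contribute at most $rN$.

Among any $D$ consecutive blocks, at most $J$ are bad and not crowded, as one sees by considering the first such block. The total input to these blocks is at most $r(N+2L)+JL$.

The three contributions add up to at most $6rN+11JL$. Acceptances within $T$ steps of entry have $1$-mass at most $m^{-T}A^0$. Since $T=e^{O(B^2)}$, both $11JL$ and $m^{-T}$ are at most $\exp^{(2)}(B^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Assume \eqref{eq:hyp}. Let $w=2^K-2$, so that $2w-3=h$. Take a large $n_0$, and assume by symmetry that $r_1(\log^{(h)}n_0)\leq r_0(\log^{(h)}n_0)$. By Lemma~\ref{lem:red}(iii), there is a $1$-active $n\in[n_0,\exp((\log n_0)^3)]$. Let $\Lambda=\log^{(h)}\sqrt n$. The numbers $\Lambda$, $\log^{(h)}n$, and $\log^{(h)}n_0$ are within constant factors of each other. By Lemma~\ref{lem:rates}(iii), $nr_1(\Lambda)\asymp1/\eps_K(n)$.

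The input of Lemma~\ref{lem:red}(iv) has $A^1\gtrsim1/\zeta(n)$. By Lemma~\ref{lem:red}(i), it also has $A^0\leq1+U_0(n)\lesssim\log n$. Lemma~\ref{lem:ind} gives
\[
\frac1{\delta\,\eps_K(n)}\lesssim nr_1(\Lambda)+\sqrt n\log n\lesssim\frac1{\eps_K(n)},
\]
and therefore $\delta\gtrsim1$.
\end{proof}

\section{Learning at the optimal rate}\label{se:upper}

\begin{theorem}\label{thm:upper}
For every $K\geq2$, there is a decision profile with $e_n=O(\eps_K(n))$.
\end{theorem}

\subsection{Reduction to a single segment}
A \textbf{segment} of length $\ell$ is a list of decision rules for agents $n,\ldots,n+\ell-1$ such that $\bv_{n+\ell}$ is a consensus whenever $\bv_n$ is.

\begin{lemma}\label{lem:seg}
Suppose that for every large $n$ there are a segment, of some length $\ell$, and numbers $g_0,g_1\in[2\ell/n,1]$, such that under $\Pr^j$:
\begin{enumerate}[(a)]
\item starting from $\bc_{1-j}$, the segment ends in $\bc_j$ with probability at least $g_j$;
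\item starting from $\bc_j$, it ends in $\bc_{1-j}$ with probability at most $Cg_j\eps_K(n)$;
\item starting from $\bc_j$, each of its agents errs with probability at most $C\eps_K(n)$.
\end{enumerate}
Then some decision profile has $e_n=O(\eps_K(n))$.
\end{lemma}

\begin{proof}
Let sufficiently many initial agents decide $0$, and then concatenate segments. At the start $n$ of a segment, let $z_n=\Pr^j(\bv_n=\bc_{1-j})$. Choose $C'\geq2C$ so that $z_n\leq C'\eps_K(n)$ for the first segment. This bound propagates, because
\[
z_{n+\ell}\leq(1-g_j)z_n+Cg_j\eps_K(n)\leq C'(1-\ell/n)\eps_K(n)\leq C'\eps_K(n+\ell).
\]
The last step uses that $n\eps_K(n)$ is nondecreasing. Agent $t$ of the segment errs with probability at most $z_n+C\eps_K(n)=O(\eps_K(t))$.
\end{proof}

\subsection{The decision profile for $K=2$}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for $K=2$]
Let $(a,b)$ attain the minimum in \eqref{eq:eps}, and set $\epsilon=256\,\eps_2(n)$. Let $M=\max\{1/\Gamma_1(b),1/\Gamma_0(a)\}$. For large $n$, we have $Ma\leq1$ and $Mb\leq1$, and $M=o(n)$ by Lemma~\ref{lem:gamma}(i). Choose a run, of some length $k$, with $P_0\leq kb$ and $P_1\geq k\Gamma_1(b)/2$. Necessarily, $k\leq2M$.

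Following \cite{DOT}, we implement the run by an \emph{up block} of $2k+2$ agents. If the first agent sees $(0,0)$, it decides $1$ with probability $\epsilon$. Apart from this, an agent who sees a consensus repeats it. The next $2k$ agents form $k$ pairs. The first agent of a pair, on seeing $(0,1)$, decides $0$. The second, on seeing $(1,0)$, decides $1$ exactly when its signal passes the next test of the run. The last agent copies its predecessor. The block is a segment. It preserves $\bc_1$, and turns $\bc_0$ into $\bc_1$ with $\Pr^j$-probability $\epsilon P_j$.

Our segment consists of $\lceil2M/k\rceil\leq4M/k$ up blocks, followed by the mirror image of this construction, with $a$ in place of $b$. Its length is $\ell\leq32M$. Under $\Pr^1$, the first part turns $\bc_0$ into $\bc_1$ with probability at least
\[
1-e^{-M\epsilon\Gamma_1(b)}\geq\tfrac12\min\{1,256Ma\}.
\]
The second part turns $\bc_1$ into $\bc_0$ with probability at most $4Ma\epsilon\leq4\epsilon$. So (a) and (b) of Lemma~\ref{lem:seg} hold with $g_1=\frac14\min\{1,256Ma\}$. This is at least $2\ell/n$, since $a\geq1/n$ and $M=o(n)$. Starting from $\bc_1$, an agent errs only if the consensus has already changed or the first agent of its block deviated. This has probability at most $5\epsilon$, which gives (c). The estimates under $\Pr^0$ are the same, with $a$ and $b$ exchanged.
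\end{proof}

\subsection{Using the window as a memory when $K\geq3$}
A \textbf{move} from state $a$ to state $b$ replaces $a$ by $b$ if a given test is passed, and leaves every other state unchanged. When we mention no test, the move is unconditional. We call a window \emph{live} if it is not a consensus.

\begin{lemma}\label{lem:sim}
Let $K\geq3$. There is a number $D_K$ such that $D_K$ consecutive agents can carry out any move between two distinct windows, at least one of which is live. If the initial window is $\bc_j$ and the move does not change it, all of these agents decide $j$.
\end{lemma}

\begin{proof}
Consider $K$ consecutive agents, all but the $i$th of whom repeat the oldest decision that they see. The $i$th agent sees a cyclic shift of the initial window. The final window is the initial one, with coordinate $i$ replaced by that agent's decision. So $K$ agents can exchange the endpoints of an edge of the cube $\{0,1\}^K$, carry out a move along an edge, or do nothing.

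The live windows form a connected subgraph of the cube. Indeed, each is connected to a unit vector by deleting ones, and any two unit vectors are adjacent to their sum, which is live because $K\geq3$. So the two given windows are joined by a simple path whose interior is live. By exchanges along this path, bring a live endpoint next to the other endpoint. Carry out the move on the remaining edge, and undo the exchanges. Idle groups of agents make the total length the same for all moves. The last claim holds because the exchanges involve only live windows.
\end{proof}

A \textbf{program} is a sieve on a fixed set of live states, together with an input, in which each step is either a move out of a live state or the insertion of one weight, at most $1$, on a live state. We require that no particle be alive at the end. The \emph{length} of a program is its number of steps.

Our programs keep particles in a distinguished live state, the \emph{store}. We first describe how to purify its contents, using the tribes construction \cite{BL,BV}.

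\begin{lemma}\label{lem:filter}
There is a constant $C_2$ such that for small $\eta>0$ there is a sequence of at most $(\log(1/\eta))^{C_2}$ moves on three live states, called an \emph{$\eta$-filter}, with the following property. A particle that starts in the store ends there with $\Pr^1$-probability at least $1-\eta$ and $\Pr^0$-probability at most $\eta$. Otherwise, it is rejected.
\end{lemma}

\begin{proof}
Let $L=\log(1/\eta)$ and fix a test with $u_0<u_1$. Let $k$ be least with $(u_0/u_1)^k\leq1/(3eL)$, and let $p=u_1^k\geq L^{-C}$. Call the other two states \emph{waiting} and \emph{working}. An \emph{attempt} moves waiting to working, then $k$ times moves working to waiting if the test fails, and finally moves working to the store. A \emph{stage} moves the store to waiting, makes $\lceil2L/p\rceil$ attempts, and rejects waiting.

A particle survives a stage with $\Pr^1$-probability at least $1-e^{-2L}$, and with $\Pr^0$-probability at most $(3L/p)u_0^k\leq1/e$. The filter consists of $\lceil L\rceil$ stages.
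\end{proof}

The next lemma is the counterpart of Lemma~\ref{lem:ind}.

\begin{lemma}\label{lem:prog}
For every $w\geq2$ and large $Q$, there is a program with $w$ live states, a light input, and length $N\leq(\log Q)^C$, such that
\[
A^0\leq1/Q,\qquad A^1\gtrsim N\,r_1(\log^{(2w-3)}Q).
\]
\end{lemma}

\begin{proof}
Let $w=2$, and call the two states store and working. Set $\Lambda=\log Q$, $x=\xi_1(\Lambda)$, $y=\Gamma_0(x)=\Lambda x$, and $r=\Gamma_1(y)=r_1(\Lambda)$. Choose a run of length $k$ with $P_0\leq ky$ and $P_1\geq kr/2$. Choose a second run, of length $k'$, with $P_1'\leq k'x$ and $P_0'\geq k'y/2$. Note that $ky\leq2$ and $k'y\leq2$.

A \emph{feed} inserts weight $1/9$ in working. It applies the tests of the first run, rejecting working at any failure, and then moves working to the store. A \emph{purge} moves the store to working. It applies the tests of the second run, moving working back to the store at any failure, and then rejects working. A \emph{cycle} consists of $\lceil2/(ky)\rceil$ feeds followed by $\lceil2/(k'y)\rceil$ purges, and has length $O(1/y)$.

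The feeds of a cycle add to the store a $0$-mass of at most $4/9$ and a $1$-mass of at least $r/(9y)$. A particle survives the purges of a cycle with $\Pr^0$-probability at most $1/e$ and $\Pr^1$-probability at least $1-4/\Lambda$. So the stored $0$-mass never exceeds $8/9$, and the input is light.

The program makes $\lceil\Lambda\rceil$ cycles, then $\lceil\Lambda\rceil$ cycles without feeds, and then accepts the store. Its length is $N\lesssim\Lambda/y=1/x\lesssim\Lambda^C$. Furthermore, $A^0\leq e^{-\Lambda}$ and
\[
A^1\geq\frac{\Lambda r}{9y}\Big(1-\frac4\Lambda\Big)^{2\lceil\Lambda\rceil}\gtrsim Nr .
\]

Now let $w\geq3$, and set
\[
J=\lceil(\log Q)^{C_2}\rceil,\qquad D=\lceil(\log4J)^{C_2}\rceil .
\]
By induction, take a program with $w-1$ live states and parameter $D$ in place of $Q$. Let $N'$ be its length and $A'$ its accepted $1$-mass. Divide its weights by $3$, and redirect its accepted particles to the remaining live state, which is now the store. A \emph{round} consists of $D$ repetitions of this program, followed by a $1/(4J)$-filter. The filter uses two of the other states, which are empty at that point. The new program makes $J$ rounds, applies a $1/Q$-filter, and accepts the store.

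Each round adds a $0$-mass of at most $1/3$ to the store and then at least halves the stored $0$-mass, which therefore never exceeds $2/3$. The smaller program holds a $0$-mass of at most $1/3$. So the input is light, and $A^0\leq1/Q$. Under $\Pr^1$, a stored particle survives all the filters with probability at least $3/4-1/Q\geq1/2$, so $A^1\geq JDA'/6$. The length is $N\leq JDN'+JD+J+1\leq4JDN'$, which is at most a power of $\log Q$. Finally, $\log D\lesssim\log^{(3)}Q$, and Lemma~\ref{lem:rates}(iii) gives
\[
A^1/N\gtrsim A'/N'\gtrsim r_1(\log^{(2w-5)}D)\gtrsim r_1(\log^{(2w-3)}Q).\qedhere
\]
\end{proof}

\subsection{The decision profile for $K\geq3$}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for $K\geq3$]
Take the program of Lemma~\ref{lem:prog} with $w=2^K-2$ and $Q=n$, and also the program given by the mirror image of that lemma. Repeat each as many times as the length of the other, so that both have the same length $N\leq(\log n)^C$. The first program then has
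\[
A^0\leq N/n,\qquad A^1\geq\frac{cN}{n\,\eps_K(n)},
\]
and the second satisfies the mirror inequalities.

Let $\epsilon=C_0\eps_K(n)$, for a large constant $C_0$. Note that $\epsilon N\to0$. Identify the live states of the first program with the live windows, accept with $\bc_1$, and reject with $\bc_0$. Replace each insertion of a weight $\nu$ by a move out of $\bc_0$, made with probability $\epsilon\nu$. By Lemma~\ref{lem:sim}, $D_KN$ agents can carry out the resulting moves. They preserve $\bc_1$ and end in a consensus.

Suppose that these agents start from $\bc_0$. Before any given move, the window is $\bc_0$ with probability at least $1-\epsilon N\geq1/2$. Summing over insertions, the $\Pr^j$-probability of ending in $\bc_1$ lies between $\epsilon A^j/2$ and $\epsilon A^j$. Under $\Pr^0$, an agent errs only if its move starts from a live window, starts from $\bc_1$, or is an insertion that takes place. These events have probabilities at most $\epsilon$ (by lightness), $\epsilon A^0$, and $\epsilon$, respectively.

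The segment consists of these agents, followed by the agents who carry out the second program in the mirror manner. Its length is $\ell=2D_KN$. The estimates above give conditions (a)--(c) of Lemma~\ref{lem:seg} with $g_0=g_1=cC_0N/(4n)$. For $C_0$ large enough, this is at least $2\ell/n$.
\end{proof}

\section{Conclusions}\label{se:conc}

Together with the impossibility result of \cite{DOT} for $K=1$, Theorem~\ref{thm:main} describes the best order of the error probability for every memory length. With two predecessors, the live windows cannot exchange information, and the exponent stays below one. With three or more, they form a general memory with $2^K-2$ states, and the rate differs from $1/n$ only by iterated logarithms.

We have not determined the optimal constant factor. Our constants depend on $K$, and the differences between the rates for $K\geq3$ appear only at extremely large $n$. It would be interesting to know how slowly a memory length $K_n$ can grow and still permit the rate $1/n$. The case of more than two hypotheses is also left open, as is the question raised in \cite{DOT} of providing incentives under which strategic agents learn.

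\end{document}
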